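\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{que}{Question}

\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\ep}{\varepsilon}
\newcommand{\En}{\mathcal{E}}

\title{Exact separators of planar graphs\\ and spheres with density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every planar graph with $n$ vertices, $n$ large, can be divided into two parts of at most $n/2$ vertices each by removing at most $3.74\sqrt n$ vertices. The same bound holds for any other prescribed sizes of the two parts. The graphs that are hardest to divide converge to a sphere with density satisfying a linear isoperimetric inequality, and we cut this sphere along a random lune. We close with some open questions.
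\end{abstract}

\section{Introduction}

The separator problem is the isoperimetric problem for graphs. A set $S$ of vertices of a graph with $n$ vertices is an \emph{$\alpha$-separator} if the other vertices form two sets, of at most $\alpha n$ vertices each, with no edge between them. Lipton and Tarjan \cite{LT} proved that planar graphs have $\frac23$-separators of size $2\sqrt2\sqrt n$, and the best constant has been sought ever since. It was lowered to $3/\sqrt2$ by Alon, Seymour and Thomas \cite{AST}, and to about $1.97$ by Djidjev and Venkatesan \cite{DV}; it is at least $1.55$ by an example of Djidjev \cite{Dj}.

Much less is known about \emph{bisection}, the case $\alpha=\frac12$. The usual method applies a separator theorem repeatedly to smaller and smaller pieces, and pays for every step. It gives the constant $2\sqrt2/(1-\sqrt{2/3})\approx15.4$ in \cite{LT}. Venkatesan \cite{Ve} obtained $7+1/\sqrt3\approx7.58$, and Chung \cite{Ch} obtained $3\sqrt6\approx7.35$. The smallest constant we know to have been quoted for $\alpha=\frac12$ is $\sqrt{24}\approx4.90$; see the table in \cite{AFN}, which also records the lower bound $1.65$. Bounds on treewidth, such as the one in \cite{FT}, leave components of at most $n/2$ vertices, but these cannot in general be grouped into two halves.

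In this paper we prove the following result.

\begin{theo}\label{main}
There is $n_0$ with the following property. For every planar graph with $n\ge n_0$ vertices and every integer $0\le k\le n$, the vertices can be partitioned into sets $A,S,B$ such that no edge joins $A$ to $B$ and
$$
|A|\le k,\qquad |B|\le n-k,\qquad |S|\le 3.74\sqrt n .
$$
Moreover, every such graph has a $\frac12$-separator with at most $3.74\sqrt n$ vertices.
\end{theo}

We do not determine the optimal constant. The proof uses compactness, and gives no explicit value of $n_0$.

The closest earlier work is that of Miller, Teng, Thurston and Vavasis \cite{MTTV} and of Spielman and Teng \cite{ST}; see also Har-Peled \cite{HP}. These authors represent the graph by a circle packing and cut it along a random circle. In \cite{ST} this gives $\frac34$-separators of size $1.84\sqrt n$. A random circle does not divide the vertices in a prescribed ratio. We use instead a lune, whose second side is placed so as to enclose the required mass. Its sides are then attracted to the places where vertices concentrate, and their expected cost cannot be bounded for general graphs. We show that it can be bounded for the extremal ones, from which no piece can be removed cheaply. Passing to a graph with no cheap piece is a familiar device in extremal graph theory (see e.g.\ \cite{KS}).

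The paper is organised as follows. Section~\ref{prel} collects preliminary facts on cuts and on packings of caps. In Section~\ref{limit} we show that extremal graphs converge to a sphere with two densities, one for perimeter and one for volume. We prove an isoperimetric inequality for this sphere (Proposition~\ref{cheeger}) and deduce an inequality of Poincar\'e type (Proposition~\ref{poincare}). In Section~\ref{lunes} we compute the cost of a random lune (Proposition~\ref{lune}) and prove Theorem~\ref{main}. Section~\ref{open} lists some open questions.

\section{Cuts and packings}\label{prel}

\subsection{Cuts of prescribed size}

Let $G$ be a graph with vertex set $V$, $|V|=n$. We say that $S\subset V$ \emph{cuts off} $X\subset V$ if every edge between $X$ and $V\setminus X$ has an endpoint in $S$. Let $s(G,k)$ be the least size of a set that cuts off some $X$ with $|X|=k$. Clearly $s(G,k)=s(G,n-k)$. We put
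$$
b(n)=\max\{s(G,k):\ G\text{ planar with $n$ vertices},\ 0\le k\le n\},\qquad
\beta=\limsup_{n\to\infty}\frac{b(n)}{\sqrt n}.
$$
Our aim is to prove that
\begin{equation}\label{goal}
\beta<3.736 .
\end{equation}
Theorem~\ref{main} then follows by taking $A=X\setminus S$ and $B=V\setminus(X\cup S)$. For the last assertion we choose $k=\lfloor n/2\rfloor$ and, if necessary, move one vertex from $B$ to $S$.

\begin{lemma}\label{cuts}
Let $G$ be planar.
\begin{itemize}
\item[(a)] If $V$ is partitioned into $A,S,B$ with no edge between $A$ and $B$, then
$$s(G,k)\le |S|+\max\{b(|A|),b(|B|)\}\qquad\text{for every }k.$$
\item[(b)] There is an absolute constant $C_0$ such that
$$|s(G,k)-s(G,k')|\le C_0\sqrt{|k-k'|}\qquad\text{for all }k,k'.$$
In particular $\beta<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $k\le|A|$, choose $X$ optimally in the graph induced on $A$. If $|A|\le k\le|A|+|S|$, let $X$ consist of $A$ and part of $S$. Otherwise let $X$ consist of $A\cup S$ and an optimally chosen subset of $B$. In each case $X$ is cut off by $S$ together with an optimal set for at most one of $A$ and $B$.

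(b) Part (a) and the theorem of Lipton and Tarjan give $b(n)=O(\sqrt n)$ by induction. We claim that $s(G,k)=O(\sqrt k)$; a stronger statement is proved in \cite{MP}. By Frederickson's theorem \cite{Fr}, for $r\le n$ the graph is a union of $O(n/r)$ subgraphs, each having at most $r$ vertices, of which $O(\sqrt r)$ belong to another subgraph. Take $r=Mk$, with $M$ a large absolute constant. If $r>n$, the claim follows from $b(n)=O(\sqrt n)$. Otherwise at least $n/2$ vertices are not shared, so one subgraph has at least $k$ vertices which are not shared. We cut off $k$ of them at a cost of $O(\sqrt r)$, which proves the claim.

Now let $k<k'$, and let $X$ be optimal for $k$. Adding to $X$ an optimal set of $k'-k$ vertices of $G-X$ gives $s(G,k')\le s(G,k)+C_0\sqrt{k'-k}$. The opposite inequality follows by passing to complements.
\end{proof}

\subsection{Packings of caps}

We denote by $\sigma$ the area measure of the unit sphere $\Sph$, normalised to have total mass one, and by $\|\cdot\|$ the norm of $L^2(\sigma)$. Distances on $\Sph$ are geodesic. Throughout,
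$$
c=\Big(\frac{2\pi}{\sqrt3}\Big)^{1/2}=1.9046\ldots
$$

By Koebe's theorem \cite{Ko}, the vertices $v$ of a planar graph can be represented by closed caps $C_v\subset\Sph$ with disjoint interiors, in such a way that the caps of adjacent vertices touch. We write $r_v$ for the radius of $C_v$, and we mark a point $p_v$ in its interior. M\"obius transformations map such a configuration to another one. We shall often use that only $O(h^{-2})$ caps of a packing can have radius larger than $h$.

The next lemma is a weighted form of an inequality of L.~Fejes T\'oth \cite{FejT}. The same constant $c$ appears in \cite{ST}.

\begin{lemma}\label{radii}
For every continuous $\varphi\ge0$ on $\Sph$ and every $\ep>0$ there is $M$ such that every packing of $n$ caps satisfies
$$
\sum_v r_v\,\varphi(p_v)\le(c\|\varphi\|+\ep)\sqrt n+M .
$$
\end{lemma}

\begin{proof}
Consider first $m$ discs of radii $\varrho_i$ packed in a planar square $Q$. Their power diagram divides $Q$ into convex polygons $P_i$, each containing its disc. If $P_i$ has $d_i$ sides, then $\sum d_i\le6m$ by Euler's formula, and $|P_i|\ge\varrho_i^2d_i\tan(\pi/d_i)$. The function $d\mapsto d^{-1}\cot(\pi/d)$ is increasing and concave, as the power series of $u\cot u$ shows. Therefore
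\begin{equation}\label{toth}
\sum_i\varrho_i\le\Big(\sum_i|P_i|\Big)^{1/2}\Big(\sum_i\frac{\cot(\pi/d_i)}{d_i}\Big)^{1/2}
\le\Big(\frac{m|Q|}{2\sqrt3}\Big)^{1/2}.
\end{equation}

Now fix a small $h>0$ and discard the $O(h^{-4})$ caps of radius larger than $h^2$. Project each of two opposite hemispheres stereographically onto a unit disc, and cover each disc by the squares of a grid of side $h$ which meet it. Assign each remaining cap to one square containing the image of its marked point.

Let $m_Q$ caps be assigned to $Q$, and let $Q'\subset\Sph$ be the preimage of $Q$. The images of these caps are discs contained in a square of side $h+O(h^2)$, on which the conformal factor is constant up to a factor $1+O(h)$. By \eqref{toth}, the sum of their radii is at most
$$
(1+O(h))\Big(\frac{4\pi\,\sigma(Q')\,m_Q}{2\sqrt3}\Big)^{1/2}=(1+O(h))\,c\,\sqrt{\sigma(Q')\,m_Q}.
$$
We multiply by $\max_{Q'}\varphi$, sum over $Q$ and apply the Cauchy--Schwarz inequality. The lemma follows, since $\sum m_Q\le n$ and $\sum\sigma(Q')\max_{Q'}\varphi^2\to\|\varphi\|^2$ as $h\to0$.
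\end{proof}

Normalising a configuration by a M\"obius transformation goes back to Hersch \cite{He}, and is used for separators in \cite{MTTV}. We need a normalisation of max--min type, in the spirit of \cite{BE}.

\begin{lemma}\label{gauge}
Given $n\ge3$ distinct points of $\Sph$, there is a M\"obius transformation after which every subset of more than $n/2$ of them has diameter at least $\pi/2$.
\end{lemma}

\begin{proof}
Call such a subset $P$ a \emph{majority}. Let $d(P)$ be the Euclidean distance from the origin to its convex hull, and let $D$ be the maximum of $d(P)$ over all majorities. Then $D<1$, and $D$ depends continuously on the transformation. Along any divergent sequence of transformations there is a subsequence for which all the points but at most one tend to a common limit, so that $D\to1$. Hence we may assume that $D$ is as small as possible.

\emph{Step 1: $D\le1/\sqrt3$.}
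Suppose not. Call $P$ \emph{critical} if $d(P)=D$. For such a $P$, write the point of its convex hull nearest to the origin as
$$
D\,e_P=\sum_{p\in P}\lambda_p\,p,\qquad |e_P|=1,\quad\lambda_p\ge0,\quad\sum\lambda_p=1 .
$$
Then $p\cdot e_P\ge D$ for all $p\in P$, with equality when $\lambda_p>0$. Two majorities share a point. So for critical $P,P'$ we have $|e_P+e_{P'}|\ge2D$, that is,
$$e_P\cdot e_{P'}\ge2D^2-1>-\tfrac13.$$
No convex combination of at most four such unit vectors vanishes. By Carath\'eodory's theorem and separation, there is a vector $e$ with $e\cdot e_P>0$ for all critical $P$.

The flow of the vector field $x\mapsto(e\cdot x)x-e$ consists of M\"obius transformations. Along it, the initial derivative of $|\sum\lambda_pp|$ is
$$
\sum_p\lambda_p\big((e\cdot p)(p\cdot e_P)-e\cdot e_P\big)=-(1-D^2)\,e\cdot e_P<0 .
$$
So $d(P)$ decreases for every critical $P$. As there are finitely many majorities, this contradicts the minimality of $D$.

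\emph{Step 2: The diameter.}
Suppose that a majority $P$ has diameter less than $\pi/2$, so that $p\cdot p'>0$ for all $p,p'\in P$. Then $d(P)>0$. The nearest point of the convex hull lies in a supporting plane, and so is a convex combination $\sum\lambda_pp$ of at most three points. At least two of the weights are positive, because $d(P)<1$. Thus $d(P)^2>\sum\lambda_p^2\ge\frac13$, against Step~1.
\end{proof}

\section{The limit sphere with density}\label{limit}

From now on we assume $\beta>0$, since otherwise \eqref{goal} is trivial. We choose planar graphs $G_j$ with $n_j\to\infty$ vertices, and integers $k_j$, such that
$$
s(G_j,k_j)/\sqrt{n_j}\to\beta .
$$
We represent each $G_j$ by a packing, whose marked points are normalised as in Lemma~\ref{gauge}, and we set
$$
\nu_j=\frac1{n_j}\sum_v\delta_{p_v},\qquad
\lambda_j=\frac1{\sqrt{n_j}}\sum_vr_v\,\delta_{p_v}.
$$
The measures $\lambda_j$ have bounded mass by Lemma~\ref{radii}. After passing to a subsequence, $\nu_j\to\nu$ and $\lambda_j\to\lambda$ weakly, and $k_j/n_j\to\kappa$. Lemma~\ref{cuts}(b) shows that $0<\kappa<1$.

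By Lemma~\ref{radii}, $\int\varphi\,d\lambda\le c\|\varphi\|$ for all continuous $\varphi\ge0$. Hence
\begin{equation}\label{rho}
d\lambda=c\,\rho\,d\sigma,\qquad\rho\ge0,\qquad\|\rho\|\le1 .
\end{equation}
The function $\rho$ will weight perimeter, and the probability measure $\nu$ will measure volume.

If $F$ is closed and $\nu(F)>\frac12$, then every neighbourhood of $F$ contains a majority of the marked points for large $j$. Therefore
\begin{equation}\label{diam}
F\text{ closed},\quad\nu(F)>\tfrac12\quad\Longrightarrow\quad\operatorname{diam}F\ge\tfrac\pi2 .
\end{equation}

\subsection{A linear isoperimetric inequality}

The extremality of the graphs $G_j$ enters through the following result.

\begin{prop}\label{cheeger}
Let $g\in C^1(\Sph)$ be nonnegative, with $\nu(\{g>0\})\le0.53$. Then
$$
\int g\,d\nu\le\frac{4c}{\beta}\int|\nabla g|\,\rho\,d\sigma .
$$
\end{prop}

\begin{proof}
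Fix $t>0$ and put $m_t=\nu(\{g>t\})$. In $G_j$, let $A$ be the set of vertices with $g>t$ on $C_v$, let $B$ be the set of those with $g<t$ on $C_v$, and let $S_j(t)$ be the set of those with $t\in g(C_v)$. These sets partition the vertices, and no edge joins $A$ to $B$. By weak convergence,
$$
\limsup_j\frac{|A|}{n_j}\le\nu(\{g\ge t\})\le0.53,\qquad
\limsup_j\frac{|B|}{n_j}\le1-m_t .
$$
The definition of $\beta$ gives $b(m)\le\beta\sqrt m+o(\sqrt{n_j})$, uniformly for $m\le n_j$. So Lemma~\ref{cuts}(a) yields
$$
\liminf_j\frac{|S_j(t)|}{\sqrt{n_j}}\ge\beta\min\big\{1-\sqrt{0.53},\ 1-\sqrt{1-m_t}\big\}\ge\frac\beta2\,m_t .
$$
Here we used that $1-\sqrt{0.53}>0.27>m_t/2$.

On the other hand, $\int_0^\infty|S_j(t)|\,dt$ is the sum of the oscillations of $g$ on the caps. The oscillation on $C_v$ is at most $2r_v\max_{C_v}|\nabla g|$. Since $\nabla g$ is uniformly continuous, and only boundedly many caps exceed any given radius, Fatou's lemma gives
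$$
\frac\beta2\int g\,d\nu=\frac\beta2\int_0^\infty m_t\,dt
\le\liminf_j\frac1{\sqrt{n_j}}\int_0^\infty|S_j(t)|\,dt\le2\int|\nabla g|\,d\lambda .
$$
We conclude by \eqref{rho}.
\end{proof}

\begin{cor}\label{atoms}
The measure $\nu$ has no atoms.
\end{cor}

\begin{proof}
By \eqref{diam}, a point $x$ has mass at most $\frac12$, so some cap centred at $x$ has mass at most $0.53$. Points have zero capacity in dimension two. Hence there are smooth functions $g\ge0$ supported in this cap, with $g(x)=1$ and $\|\nabla g\|$ arbitrarily small. Now apply Proposition~\ref{cheeger}.
\end{proof}

\subsection{Comparison of the two averages}

We recall two facts from potential theory. The Green function of the sphere, at distance $s$, is
$$
\Gamma(s)=\sum_{\ell\ge1}\frac{2\ell+1}{\ell(\ell+1)}P_\ell(\cos s)=-1-2\log\sin\frac s2 ,
$$
where the $P_\ell$ are the Legendre polynomials. For a probability measure $\mu$, let $\En(\mu)=\iint\Gamma(\operatorname{dist}(x,y))\,d\mu(x)\,d\mu(y)$. Expansion in spherical harmonics and the Cauchy--Schwarz inequality give
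\begin{equation}\label{energy}
\int h\,d\mu-\int h\,d\sigma\le\En(\mu)^{1/2}\,\|\nabla h\|
\end{equation}
for smooth $h$, and by approximation for Lipschitz $h$.

Secondly, an arc of length $d$ of the unit circle has logarithmic capacity $\sin(d/4)$; see \cite[Chapter~5]{Ra}. Since $2\sin(s/2)$ is the chordal distance, the equilibrium measure of a great circle arc of length $\pi/2$ has energy
$$
\En_0=2\log\frac2{\sin(\pi/8)}-1=2.3073\ldots
$$

\begin{prop}\label{poincare}
If $f$ is smooth and $\int f\,d\sigma=0$, then
$$
\int f\,d\nu\le\Big(\En_0+\frac{16c^2}{\beta^2}\Big)^{1/2}\|\nabla f\| .
$$
\end{prop}

\begin{proof}
Let $t_0$ be the supremum of the levels $t$ such that some connected component of $\{f>t\}$ has $\nu$-measure greater than $\frac12$. It is finite, and every $t<t_0$ has this property. Fix $t'<t_0<t''$, and put
$$
D_1^2=\int_{\{f<t'\}}|\nabla f|^2\,d\sigma,\qquad
D_2^2=\int_{\{f>t''\}}|\nabla f|^2\,d\sigma .
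$$

\emph{Step 1: $t'\le\En_0^{1/2}D_1$.}
Some component of the open set $\{f>t'\}$ contains a compact set of measure greater than $\frac12$. By \eqref{diam}, this component contains a path whose endpoints are at distance at least $\pi/2$. For $s\in[0,\pi/2]$, let $q(s)$ be the first point of the path at distance $s$ from its starting point. The map $q$ is Borel, and $\operatorname{dist}(q(s),q(s'))\ge|s-s'|$.

Identify $[0,\pi/2]$ with a great circle arc, and let $\mu$ be the image under $q$ of its equilibrium measure. As $\Gamma$ is decreasing, $\En(\mu)\le\En_0$. The function $h=\min\{f,t'\}$ satisfies $\int h\,d\mu=t'$, $\int h\,d\sigma\le0$ and $\|\nabla h\|=D_1$. So the claim follows from \eqref{energy}.

\emph{Step 2: $\int(f-t'')_+\,d\nu\le(4c/\beta)D_2$.}
Every component $\Omega$ of $\{f>t''\}$ has measure at most $\frac12$. Let $\psi\in C^1(\mathbb R)$ vanish on $(-\infty,t'']$ and satisfy $0\le\psi'\le1$. Then $\psi(f)\chi_\Omega$ is of class $C^1$, and Proposition~\ref{cheeger} applies to it. Summing over the components, we get
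$$
\int\psi(f)\,d\nu\le\frac{4c}\beta\int_{\{f>t''\}}|\nabla f|\,\rho\,d\sigma\le\frac{4c}\beta D_2 .
$$
It remains to let $\psi(t)$ increase to $(t-t'')_+$.

\emph{Step 3: Conclusion.}
Since $f\le t''+(f-t'')_+$, the two steps give
$$
\int f\,d\nu\le t''-t'+\En_0^{1/2}D_1+\frac{4c}\beta D_2 .
$$
We apply the Cauchy--Schwarz inequality, use $D_1^2+D_2^2\le\|\nabla f\|^2$, and let $t''-t'\to0$.
\end{proof}

\begin{rmk}
Proposition~\ref{cheeger} alone cannot give such an estimate. It is invariant under M\"obius transformations, and these can concentrate $\nu$ near a point. This is why we need the normalisation \eqref{diam}.
\end{rmk}

\section{Cutting along lunes}\label{lunes}

\subsection{The cost of a random lune}

For $u\in\Sph$, a \emph{meridian} with axis $u$ is a half great circle from $u$ to $-u$. A \emph{lune} with axis $u$ is a region between two such meridians.

For a function $\varphi$ on $\Sph$, let $A_s\varphi(y)$ be its average over the circle of points at distance $s$ from $y$. The cost of a lune will be expressed by the operator
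$$
K\varphi=\frac1\pi\int_0^\pi A_s\varphi\;(1+\cos s)\,ds .
$$

\begin{lemma}\label{spectrum}
The operator $K$ multiplies the spherical harmonics of degree $\ell$ by a number $\omega_\ell$. We have $\omega_0=1$, $\omega_1=\frac12$, and
$$
\ell(\ell+1)\,\omega_\ell^2\le\frac{27}{64}\qquad\text{for all }\ell\ge2 .
$$
\end{lemma}

\begin{proof}
On harmonics of degree $\ell$, the operator $A_s$ is multiplication by
$$
P_\ell(\cos s)=\sum_{i=0}^\ell a_i\,a_{\ell-i}\cos\big((\ell-2i)s\big),\qquad a_i=4^{-i}\binom{2i}i .
$$
Hence $\omega_{2i}=a_i^2$ and $\omega_{2i+1}=a_ia_{i+1}$. Put $w_\ell=\ell(\ell+1)\omega_\ell^2$ and, for $\ell\ge1$,
$$
q_\ell=\frac{(\ell+3)(\ell+1)^3}{\ell(\ell+2)^3}=1+\frac{2\ell+3}{\ell(\ell+2)^3}>1 .
$$
From $a_{i+1}/a_i=(2i+1)/(2i+2)$ we find that $w_{\ell+2}/w_\ell$ equals $q_\ell$ for even $\ell$, and $1/q_\ell$ for odd $\ell$. So the odd terms with $\ell\ge3$ are at most $w_3=27/64$. The even terms increase to their limit, which is $4/\pi^2<27/64$ by Wallis' formula.
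\end{proof}

Let $\nu_\ep$ and $\rho_\ep$ be the convolutions of $\nu$ and $\rho$ with the heat kernel of the sphere at time $\ep>0$. They are smooth functions, $\nu_\ep$ is a positive probability density, and $\|\rho_\ep\|\le1$. The operator $K$ is symmetric and commutes with this convolution. Therefore
\begin{equation}\label{sym}
\int\rho\,K\nu_\ep\,d\sigma=\int K\rho_\ep\,d\nu .
\end{equation}

\begin{prop}\label{lune}
We have $\displaystyle\ \beta\le c\,\liminf_{\ep\to0}\int K\rho_\ep\,d\nu$.
\end{prop}

\begin{proof}
Fix $\ep>0$ and choose an axis $u$ uniformly at random. The longitude around $u$ maps the measure $\nu_\ep\sigma$ to a measure $m_u$ on the circle, with positive continuous density. Choose a longitude $\theta_1$ with law $m_u$. Let $\theta_2$ be the longitude for which the positively oriented arc from $\theta_1$ to $\theta_2$ has $m_u$-measure $\kappa$.

If the circle is parametrised by $m_u$-measure, the map $\theta_1\mapsto\theta_2$ is a rotation. So $\theta_2$ also has law $m_u$. Let $\Lambda$ be the lune from $\theta_1$ to $\theta_2$. Then $\int_\Lambda\nu_\ep\,d\sigma=\kappa$, and the two meridians bounding $\Lambda$ have the same law.

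In $G_j$, let $X_j$ be the set of vertices with $p_v\in\Lambda$, and let $S_j$ be the set of vertices whose caps meet $\partial\Lambda$. The union of two touching caps is connected, so $S_j$ cuts off $X_j$. By Lemma~\ref{cuts}(b),
\begin{equation}\label{split}
\frac{s(G_j,k_j)}{\sqrt{n_j}}\le\frac{\mathbb E|S_j|}{\sqrt{n_j}}
+C_0\,\mathbb E\,\Big|\nu_j(\Lambda)-\frac{k_j}{n_j}\Big|^{1/2}.
\end{equation}
We estimate the two terms separately.

\emph{Step 1: $\limsup_j\mathbb E|S_j|/\sqrt{n_j}\le c\int K\rho_\ep\,d\nu$.}
Parametrise a meridian $\gamma$ by its colatitude $\phi\in[0,\pi]$. With respect to the rotation invariant probability on meridians, each side of $\Lambda$ has the continuous density
$$
w(\gamma)=\frac12\int_0^\pi\nu_\ep(\gamma(\phi))\sin\phi\,d\phi .
$$

The $r$-neighbourhood of a meridian has $\sigma$-measure $r/2+O(r^2)$. Hence an invariant random meridian meets the cap of centre $y$ and radius $r$ with probability $r/2+O(r^2)$. Conditionally on this event, its law converges as $r\to0$ to that of a meridian through $y$, whose direction at $y$ is uniform, and on which the colatitude $\phi'$ of $y$ is independent and uniform in $[0,\pi]$.

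We compute the mean of $w$ under this limit law. If $\phi$ has density $\frac12\sin\phi$ and is independent of $\phi'$, then $|\phi-\phi'|$ has density
$$
\frac1\pi\big(\mathbb P(\phi\ge s)+\mathbb P(\phi\le\pi-s)\big)=\frac{1+\cos s}\pi,\qquad0\le s\le\pi .
$$
So the mean of $w$ is $K\nu_\ep(y)$. Adding the contributions of the two sides, we see that $\partial\Lambda$ meets the cap with probability at most
$$
r\,\big(K\nu_\ep(y)+o(1)\big)\qquad\text{as }r\to0 .
$$
This holds uniformly in $y$, by rotation invariance and the uniform continuity of $w$. Only boundedly many caps exceed any given radius, and the $\lambda_j$ have bounded mass. Therefore
$$
\limsup_j\frac{\mathbb E|S_j|}{\sqrt{n_j}}\le\int K\nu_\ep\,d\lambda ,
$$
and the claim follows from \eqref{rho} and \eqref{sym}.

\emph{Step 2: The last term of \eqref{split} vanishes as $j\to\infty$ and then $\ep\to0$.}
A fixed point lies on $\partial\Lambda$ with probability zero. By Fubini's theorem, $\nu(\partial\Lambda)=0$ almost surely, and then $\nu_j(\Lambda)\to\nu(\Lambda)$. Thus, as $j\to\infty$, the last term of \eqref{split} tends to
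$$
C_0\,\mathbb E\,|\nu(\Lambda)-\kappa|^{1/2}\le C_0\int\Delta_\ep(u)^{1/2}\,d\sigma(u).
$$
Here $\Delta_\ep(u)\le1$ is the supremum of $|\nu(L)-\int_L\nu_\ep\,d\sigma|$ over all lunes $L$ with axis $u$.

Two distinct points lie on a common meridian with axis $u$ only for a null set of $u$. By Corollary~\ref{atoms}, $\nu\otimes\nu$ gives no mass to the diagonal. Hence, for almost every $u$, no meridian with axis $u$ has positive $\nu$-measure. For such $u$, the longitude has a continuous distribution function under $\nu$. The distribution functions under $\nu_\ep\sigma$ then converge to it uniformly, and so $\Delta_\ep(u)\to0$. The claim follows by dominated convergence.

Letting $j\to\infty$ and then $\ep\to0$ in \eqref{split} proves the proposition.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main}]
We have to prove \eqref{goal}. Fix $\ep>0$ and write
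$$
\rho_\ep=\alpha_0+\rho_1+\rho_2 ,
$$
where $\alpha_0$ is constant, $\rho_1$ is a spherical harmonic of degree one, and $\rho_2$ contains the degrees $\ell\ge2$. With $\alpha_i=\|\rho_i\|$ for $i=1,2$, we have
$$
\alpha_0^2+\alpha_1^2+\alpha_2^2\le1,\qquad\max|\rho_1|=\sqrt3\,\alpha_1 .
$$
Put $\tau=27/32$. Then
$$
K\rho_\ep=\alpha_0+\frac{1-\tau}2\,\rho_1+f,\qquad f=\frac\tau2\,\rho_1+K\rho_2 .
$$
The function $f$ is smooth and has mean zero. By Lemma~\ref{spectrum},
$$
\|\nabla f\|^2\le\frac{\tau^2}2\,\alpha_1^2+\frac{27}{64}\,\alpha_2^2=\frac{27}{64}\big(\tau\alpha_1^2+\alpha_2^2\big).
$$
Let $y=\beta^2/c^2$ and $N=\En_0+16/y$. Proposition~\ref{poincare} gives
$$
\int K\rho_\ep\,d\nu\le\alpha_0+\Big(\frac34(1-\tau)\Big)^{1/2}\big((1-\tau)\alpha_1^2\big)^{1/2}
+\Big(\frac{27}{64}N\Big)^{1/2}\big(\tau\alpha_1^2+\alpha_2^2\big)^{1/2}.
$$
By the Cauchy--Schwarz inequality, the right hand side is at most
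$$
\Big(1+\frac34(1-\tau)+\frac{27}{64}N\Big)^{1/2}=\Big(\frac{143}{128}+\frac{27}{64}N\Big)^{1/2}.
$$
This bound does not depend on $\ep$. So Proposition~\ref{lune} yields
$$
y\le a+\frac{27}{4y},\qquad\text{where}\quad a=\frac{143}{128}+\frac{27}{64}\,\En_0<2.0907 .
$$
It follows that $y\le\frac12\big(a+\sqrt{a^2+27}\big)<3.846$. Since $c^2<3.6276$, we obtain $\beta^2=c^2y<13.952$, and hence $\beta<3.736$.
\end{proof}

\section{Open questions}\label{open}

\begin{que}[The optimal constant]
What is the value of $\beta$? If $\nu=\sigma$, Proposition~\ref{lune} gives the bound $c<1.91$. The rest of our constant is the price of allowing $\nu$ to concentrate, although concentration ought to make a graph easier to cut. Is $\beta\le c$?
\end{que}

\begin{que}[An effective version]
Can the compactness argument be replaced by an explicit error term, and by a polynomial time algorithm that finds the separator of Theorem~\ref{main}?
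\end{que}

\begin{que}[Riemannian spheres]
Can every Riemannian two-sphere of area $4\pi$ be divided into two sets of equal area by a system of curves of total length at most $2\pi$?
\end{que}

\end{document}
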